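# Belief propagation can leave density evolution: failure of the exchange of limits, and divergence of covariance evolution at the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The proposed extension of finite-length scaling beyond the erasure channel rests on two premises. The first is that density evolution still describes belief propagation (BP) when the number of iterations is unbounded. This is the exchange-of-limits conjecture. The second is that the normalized covariances of the messages have finite limits above the threshold. We disprove both, for exact BP on regular LDPC ensembles over the binary symmetric channel. At high rates we find the sharp boundary between validity and failure of the exchange of limits. At every fixed rate and large degrees, we show that the normalized variance grows exponentially in the number of iterations, at the BP threshold and on an interval above it.

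## 1. Introduction

### Setting

Fix $3\le l<r$. The Tanner graph is a uniformly random matching between the sockets of $n$ variables of degree $l$ and $N=nl/r$ checks of degree $r$. The all-zero word is sent over the BSC($p$). Let $\sigma_v=-1$ if bit $v$ is flipped and $\sigma_v=1$ otherwise, and put $h=\log\frac{1-p}p$. BP starts from $\hat m^0=0$ and iterates

$$m^t_{v\to a}=h\sigma_v+\sum_{a'\ne a}\hat m^t_{a'\to v},\qquad \hat m^{t+1}_{a\to v}=2\operatorname{artanh}\prod_{v'\ne v}\tanh\frac{m^t_{v'\to a}}2 .$$

Bit $v$ is decided by the sign of $L_v^t=h\sigma_v+\sum_a\hat m^t_{a\to v}$. Let $\mathrm{BER}_n(t)$ be the fraction of wrong decisions, with ties counted as $1/2$, and let $P_b(n,t)=\mathbb E\,\mathrm{BER}_n(t)$. Density evolution (DE) computes

$$P_t^{\rm DE}=\lim_{n\to\infty}P_b(n,t),\qquad P^{\rm DE}=\lim_{t\to\infty}P_t^{\rm DE},\qquad p^*=\sup\{p:P^{\rm DE}=0\}.$$

We use three standard facts [11].

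- **(S1)** For fixed $k$, the empirical law of the radius-$k$ neighbourhoods, with their noise, converges in probability to the law on the tree. There are finitely many neighbourhoods, so the convergence is in total variation.
- **(S2)** On the tree, BP computes posterior log-likelihood ratios. Its messages are *symmetric*: $\mathbb P(m=-x)=e^{-x}\mathbb P(m=x)$. The error $P_t^{\rm DE}$ is nonincreasing in $t$ and nondecreasing in $p$.
- **(S3)** For symmetric messages, $\mathfrak B(m)=\mathbb E\sqrt{1-\tanh^2(m/2)}$ is multiplicative at variables and subadditive at checks.

### Previous results

On the erasure channel, Amraoui, Montanari, Richardson and Urbanke [1] proved a Gaussian scaling law whose width is given by covariance evolution. The refined law was proved in [4, 12]. Nozaki, Kasai and Sakaniwa [10] solved covariance evolution in closed form. Their solution confirmed the width that had been derived in [2] from the limiting variance of the BP messages.

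The authors of [1] call general channels "the most important extension". Ezri, Montanari, Oh and Urbanke [5, 6] proposed to obtain the scaling law there from the variance of the messages at the DE fixed point.

This program needs DE to remain valid as $t\to\infty$ at fixed $n$. Whether the limits in $n$ and $t$ commute is the first open problem listed in [9, §7]. They do commute on the erasure channel. Korada and Urbanke [7] proved the exchange below the threshold, under technical conditions, for decoders with bounded messages. They note that experiments strongly suggest it holds for all channel parameters. Particular finite instances on which BP does not converge are known [8], but they do not bear on the ensemble limit.

### New results

Put

$$\mu(c)=(l-1)\frac{4c}{e^{4c}-1},$$

and let $c_l$ be the unique positive solution of $\mu(c)=1$. For example, $c_3\approx0.314$.

**Theorem 1 (exchange of limits).** Fix $l\ge3$ and a compact interval $I\subset(0,\infty)\setminus\{c_l\}$. For every sufficiently large fixed $r$, the following holds with $p=c/r$.

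**(a)** If $I\subset(c_l,\infty)$, then for every $c\in I$ we have $P^{\rm DE}>0$ and

$$\sup_{t\ge0}|\mathrm{BER}_n(t)-P_t^{\rm DE}|\to0\quad\text{in probability}.$$

**(b)** If $I\subset(0,c_l)$, there are $\Delta,K>0$ such that

$$\pi_n(c)=\mathbb P\big(\mathrm{BER}_n(t)\ge P^{\rm DE}+\Delta\ \text{ for all }t\ge K\log n\big)$$

satisfies $\int_I(1-\pi_n(c))\,dc\to0$. Consequently, for almost every $c\in I$,

$$\limsup_{n\to\infty}\ \liminf_{t\to\infty}P_b(n,t)\ >\ \lim_{t\to\infty}\ \lim_{n\to\infty}P_b(n,t).$$

Thus the conjecture already fails for $(3,r)$-regular codes. In case (b), the proof shows that the typical size of the check messages alternates forever above and below its DE value. The amplitude is bounded below independently of $r$.

The second theorem locates an instability of the same kind at the threshold itself. Let $T_t$ be the average over edges of $\tanh(m^t/2)-\tanh^2(m^t/2)$.

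**Theorem 2 (covariance evolution).** Fix $K_0>1$. Let $l$ be sufficiently large, let $l<r\le K_0l$, and put $p_1=(\log l)/(4r)$. Then $p^*<p_1$, and for every $p\in[p^*,p_1]$ and every $t\ge0$,

$$\liminf_{n\to\infty}\ n\operatorname{Var}(T_t)\ \ge\ p\,\big(\tfrac12\log l\big)^{2t}.$$

So the normalized covariance matrix of the first two empirical moments of the soft messages has no finite limit as $t\to\infty$.

**Scope.** The degrees are fixed but large. The channels in Theorem 1 are too noisy for reliable decoding at those rates, and the $\Delta$ obtained is very small. Theorem 2 concerns the threshold, at rates below capacity. I do not decide the Gaussian law for the block error probability, nor whether the two orders of limits give the same threshold.

**Idea.** DE preserves symmetry exactly, so it cannot detect an instability that breaks symmetry. A finite graph breaks symmetry at order $n^{-1/2}$. Caltagirone, Krzakala and Zdeborová [3] identified this kind of mechanism, non-rigorously, for approximate message passing. The main work here is to control a sparse graph for all time, including the rare regions where messages are large.

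## 2. Coordinates and an a priori bound

In §§2–6, $l$ and $I$ are fixed, and $C$ denotes constants depending only on them. The symbols $o(1)$ and $O(\cdot)$ refer to $r\to\infty$, uniformly in $c\in I$, in time, and in $n\ge n_0(r)$. "With high probability" (w.h.p.) refers to $n\to\infty$ with $r,c$ fixed.

Vectors are indexed by edges and multiplied entrywise. A *check function* is a vector whose entry at $e$ depends only on the check $a(e)$. We write $\bar u$ for the mean of $u$, $\|u\|$ for its root mean square, and $Qu=u-\bar u\mathbf1$. The notation $u\approx u'$ means $\|u-u'\|=o(1)$.

Write $d\sim f$ if $d,f$ are distinct edges at one variable. Write $d\to e$ if $d\sim f$ for some edge $f\ne e$ at $a(e)$. Such *predecessors* $d$ are counted with multiplicity.

Let $s_e=\pm1$ be the product of the noise signs at $a(e)$. The check is *unsatisfied* if $s_e=-1$. Substituting $\hat m_e=\sigma_{v(e)}s_ex_e$ turns BP into $x^{t+1}=\Phi_0(x^t)$, where

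$$\Phi_\eta(x)_e=2\operatorname{artanh}\prod_{f\text{ at }a(e),\,f\ne e}\tanh\frac{h+\eta+H_f}2,\qquad H_f=\sum_{d\sim f}s_dx_d .$$

Let $\phi(x)=\log\coth(x/2)$, a decreasing involution of $(0,\infty)$. The check rule satisfies $\phi(|\text{output}|)=\sum\phi(|\text{input}|)$, and its partial derivatives have modulus at most $1$. For positive inputs they equal $\sinh(\text{output})/\sinh(\text{input})$.

Define

$$q=\frac{1-e^{-2c}}2,\qquad g(\xi)=(1-q)e^{-\xi}+qe^\xi,\qquad F_\eta(\xi)=\phi\big(2ce^{-\eta}g(\xi)^{l-1}\big),$$

and $\xi_*=\phi(2c)=\log\frac{1-q}q$. The strictly convex function $g$ equals $1$ exactly at $0$ and $\xi_*$. Hence

$$F_0(0)=F_0(\xi_*)=\xi_*,\qquad F_0'(\xi_*)=-\mu(c),\qquad (F_0(\xi)-\xi_*)(\xi-\xi_*)<0\quad(0<\xi\ne\xi_*).\tag{1}$$

Put $\kappa=\frac1{40}\min_Iq^{l-1}$. Choose a constant $b$ larger than $\phi(\kappa c/2)$ and $1+F_\eta(\xi)$ for all $c\in I$, $|\eta|\le1$ and $\xi\ge0$. Choose $b_0>0$ so that $F_\eta\ge2b_0$ on $[0,b]$ for these $c,\eta$.

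A **run** is a sequence $x^{t+1}=\Phi_{\eta_t}(x^t)$ with $|\eta_t|\le1$, started at $x^0=\xi_0\mathbf1$ with $\xi_0\in[0,b]$. BP is the run with all parameters zero.

Call $f$ a *witness* if $s_d=-1$ for all $d\sim f$. A check is *initially bad* if it has fewer than $2\kappa r$ witnesses. Starting from the initially bad checks, form the set $\mathcal B$ of **bad** checks by repeatedly adding any check with at least 11 tainted edges. Here an edge $f$ is *tainted* if a non-backtracking walk of length 2 or 4, leaving $a(f)$ along $f$, ends in the current set.

An edge is **rough** if its check is within distance 2 of $\mathcal B$, and **smooth** otherwise.

**Lemma 1.** In every run, $|x^t_e|\le b$ for all $t$ and all $e$ with $a(e)\notin\mathcal B$.

*Proof.* Use induction on $t$. The check $a(e)$ has at least $\kappa r$ untainted witnesses $f\ne e$. If $d\sim f$, then $d$ and all its predecessors lie at checks outside $\mathcal B$. Since $h-1>lb$, induction gives $0\le x_d^t\le b$. Thus $0<h+\eta_t+H_f\le h+1$, and

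$$\phi(|x_e^{t+1}|)\ge\kappa r\,\phi(h+1)\ge\kappa c/2.\qquad\square$$

## 3. Properties of the random instance

Put $\beta=r^{-1/3}$. The weights in (G4) below will compensate for the large derivatives near bad checks.

**Lemma 2.** The following hold w.h.p.

**(G1)** The fraction of unsatisfied checks is $q+o(1)$.

**(G2)** Let $a_i(v)$ be the check on the $i$-th socket of $v$. Uniformly over check functions $u_1,\dots,u_l$ with values in $[-1,1]$,

$$\frac1n\sum_v\prod_iu_i(a_i(v))=\prod_i\bar u_i+o(1).$$

**(G3)** For every set $U$ of $\epsilon N\le N/2$ checks, at most $(3lr\sqrt\epsilon+6)|U|$ variables have two or more sockets matched into $U$.

**(G4)** There are a set $Z$ of at most $n^\beta$ checks and edge weights $w$, with $w=0$ at $Z$ and $1\le w\le n^\beta$ elsewhere, such that:

- No check of $\mathcal B\setminus Z$ is within distance 2 of $Z$.
- If $d\to e$ and neither edge is at $Z$, then $w_e\le2w_d$. If also $e$ is rough, then $w_e\le r^{-2}w_d$.
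- $\|(1+w)\mathbf1_{\mathcal R}\|\le r^{-2}$. Here $\mathcal R$ is the set of edges that are rough, or have $w_e\ne1$, or lie at a check within distance 2 of $Z$.

*Proof.* (G1) follows from (S1).

For (G2), multilinearity reduces the claim to the $2^{l^2n/r}$ tuples of $\pm1$-valued functions. For each tuple, the left side has mean $\prod\bar u_i+O(1/n)$. A transposition of the matching changes it by at most $4/n$. By Azuma's inequality, a deviation of $r^{-1/3}$ has probability at most $2\exp(-nr^{-2/3}/C)$. Take a union bound.

For (G3), the probability that at least $k$ variables have two sockets in a given $U$ is at most $\binom nk(l^2\epsilon^2)^k$. For $k\ge(3lr\sqrt\epsilon+6)|U|$, this is at most $\epsilon^{k/2}\le\epsilon^{3|U|}$. There are at most $(3/\epsilon)^{|U|}$ sets of this size, and $\sum_{1\le j\le N/2}(3j^2/N^2)^j\to0$.

We prove (G4) in four steps. Call two checks *linked* if their distance is at most 4. A check has at most $\Lambda=2(lr)^2$ links. A *cluster* is a set of checks connected by links. It is *heavy* if at least a fraction $r^{-1/4}$ of its members are initially bad.

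*Step 1: heavy clusters are rare.* We claim that, for a given check $a$ and $1\le k\le\log^3n$,

$$\mathbb P(a\text{ lies in a heavy cluster of size }k)\le e^{-k\sqrt r}.\tag{2}$$

Describe such a cluster by a rooted spanning tree, the socket choices along each of its links, and a marking of $j\ge r^{-1/4}k$ initially bad members. There are at most $(8\Lambda)^k$ descriptions. Fix one and expose its at most $4k$ edges. Discard it if its checks are not distinct.

Now perform $\lfloor rj/4\rfloor$ trials. In each trial, pick an unexposed socket of a marked check. Expose its variable, that variable's other checks, their variables, and the noise on all these variables. Abort the trial on meeting a previously seen vertex. A trial uses at most two sockets of marked checks, so the sockets do not run out.

Only polylogarithmically many vertices are ever seen. So, given the past, each trial finds a witness with probability at least $q^{l-1}/2\ge20\kappa$. If all marked checks are initially bad, fewer than $2\kappa rj$ trials succeed. By Chernoff's bound this has probability at most $e^{-\kappa rj/2}$. Summing over descriptions proves (2).

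Put $R=\lceil2\log n/\sqrt r\rceil$. By (2), w.h.p. no heavy cluster has size in $[R,\log^3n]$.

Also, w.h.p. every subgraph with $k\le\log^3n$ vertices has at most $1.1k$ edges. Indeed, the expected number with $m=\lfloor1.1k\rfloor+1$ edges is at most $C_r^k(k/n)^{m-k}$, where $C_r$ depends on $r$.

*Step 2: the components of $\mathcal B$.* Build $\mathcal B$ one check at a time. Let $U$ be a maximal cluster of the current set, with $|U|\le\log^2n$. Suppose it has $k_0$ initially bad members and $k_1$ others. Form a subgraph from $U$ and the 11 walks that caused each of the $k_1$ additions.

This subgraph has $V\le k_0+34k_1$ vertices and, say, $E$ edges. The $k_1$ added checks have degree at least 11, and vertices outside $U$ have degree at least 2. Therefore

$$9k_1-2k_0\le2(E-V)\le V/5,$$

which gives $k_1\le k_0$. So $U$ is heavy and $|U|<R$.

One addition merges at most $\Lambda$ clusters, and $\Lambda R+1\le\log^2n$. By induction, every maximal cluster of $\mathcal B$ has size below $R$ and is at least half initially bad. We call these clusters *components*.

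*Step 3: the set $Z$.* Let $Z_0$ be the set of checks whose ball of radius $2R+2$ contains a cycle. Then $\mathbb E|Z_0|\le(lr)^{CR}$, so $|Z_0|\le n^{\beta/2}$ w.h.p. Let $Z$ consist of $Z_0$ and all components within distance 2 of $Z_0$. Then $|Z|\le n^\beta$, and the first property holds.

*Step 4: the weights.* Put $A=\lceil2\log_2r\rceil+1$. Give a walk $e_0\to\cdots\to e_k$ that avoids $Z$ the *score* $Aj-k$, where $j$ counts the rough edges among $e_1,\dots,e_k$.

Suppose $1\le k\le R$ and the score is nonnegative. The checks of the walk lie on a path in a tree neighbourhood, so any bad check is within distance 2 of at most three of them. The components within distance 2 of these checks therefore contain at least $k/(3A)$ checks in total. Together with the checks of the walk, they form a cluster of size at most $\log^3n$, with initially bad fraction at least $1/(12A+2)$. This cluster is heavy, contains $a(e_0)$, and has more than $k$ members.

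In particular, every walk of length $R$ has negative score. So the maximum score $\tau(e)\ge0$ over walks starting at $e$ is attained at a length below $R$. Put $w_e=2^{\tau(e)}\le2^{AR}\le n^\beta$. For $d\to e$ we have

$$\tau(d)\ge\tau(e)+A\mathbf1\{e\text{ rough}\}-1,$$

which gives the second property.

If $e$ is rough or $\tau(e)>0$, then $a(e)$ lies in a heavy cluster of some size $k\le\log^3n$ with $\tau(e)\le Ak$. Let $f_k$ be the fraction of checks lying in a heavy cluster of size $k$. Then

$$\|(1+w)\mathbf1_{\mathcal R}\|^2\le\sum_{1\le k\le\log^3n}4^{Ak+1}f_k+n^{-1/2}.$$

By (2), the sum has mean at most $r^{-5}$. Each fixed term concentrates by (S1), and Markov's inequality controls the tail. This gives the third property. $\square$

From now on the instance satisfies (G1)–(G4).

## 4. Reduction to one dimension, for all time

For check functions $u,u'$ bounded by $C$, we have

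$$\Big(\frac1r\sum_{f\text{ at }a}\ \sum_{d\sim f}u_d\prod_{d'\sim f,\ d'\ne d}u'_{d'}\Big)_a\approx(l-1)\,\bar u\,(\overline{u'})^{l-2}\,\mathbf1.\tag{3}$$

To see this, pair the difference of the two sides with its sign and apply (G2). This bounds the mean absolute difference by $o(1)$, and the entries are bounded.

For a run, let $\xi_t$ be the mean over edges of $\min(|x_e^t|,b)$.

**Lemma 3.** For every run and every $t$,

$$\|w(x^t-\xi_t\mathbf1)\|=o(1),\qquad \xi_{t+1}=F_{\eta_t}(\xi_t)+o(1).$$

In particular, $\xi_t\ge b_0$ for $t\ge1$.

*Proof.* By Lemma 1, on a smooth edge $x_e^{t+1}>0$ and

$$\phi(x_e^{t+1})=\frac{2ce^{-\eta_t}}r\sum_{f\text{ at }a(e)}\ \prod_{d\sim f}e^{-s_dx_d^t}+O(1/r).\tag{4}$$

The right side lies in $[1/C,C]$. So, for every $t$, the vector $x^t$ agrees on smooth edges, up to $O(1/r)$, with a check function $\check x^t$ taking values in $[0,b]$.

Apply (3) with $u=u'=e^{-s\check x^t}$. Rough edges have density at most $r^{-4}$, so we obtain

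$$\check x^{t+1}\approx\phi(2ce^{-\eta_t}\bar u^{\,l-1})\mathbf1.$$

Thus $\check x^t\approx\xi_t\mathbf1$ at every time. This step uses no induction, so errors do not accumulate. By (G1), $\bar u=g(\xi_t)+o(1)$, which gives the recursion for $\xi_t$.

It remains to bound the weighted contribution of $\mathcal R$. Outside $\mathcal B$ it is $o(1)$, by Lemma 1 and (G4). At $\mathcal B\setminus Z$, use $|x_e^{t+1}|\le h+1+\sum_{d\to e}|x_d^t|$ and (G4) to get

$$\|w\mathbf1_{\mathcal B}x^{t+1}\|\le\frac{h+1}{r^2}+\frac lr\big(\|w\mathbf1_{\mathcal B}x^t\|+2b\big).$$

By induction this is $o(1)$, uniformly in $t$. $\square$

The next lemma compares two runs, even when their difference is far smaller than the errors in Lemma 3. The runs may start at different times.

**Lemma 4.** For two runs $x,\tilde x$, put

$$y^t=w(\tilde x^t-x^t),\qquad\delta_t=\tilde\eta_t-\eta_t,\qquad\rho_t=n^{2\beta-1/2}\min(1,\|\tilde x^{t+1}-x^{t+1}\|_\infty).$$

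Let $\lambda_t$ and $\chi_t$ be the averages of $\partial_\xi F$ and $\partial_\eta F$ over the segment from $(\xi_t,\eta_t)$ to $(\tilde\xi_t,\tilde\eta_t)$. Then $1/C\le\chi_t\le C$, and

$$\|y^{t+1}\|\le C(\|y^t\|+|\delta_t|)+\rho_t,\tag{5}$$

$$|\bar y^{t+1}-\lambda_t\bar y^t-\chi_t\delta_t|\le o(1)(|\bar y^t|+|\delta_t|)+C\|Qy^t\|+\rho_t,\tag{6}$$

$$\|Qy^{t+2}\|\le o(1)(\|y^t\|+|\delta_t|+|\delta_{t+1}|)+C(\rho_t+\rho_{t+1}).\tag{7}$$

*Proof.* The bounds on $\chi_t$ hold because $\partial_\eta F$ is positive and continuous on a compact set.

By (G4) and Lemma 1, the part of $y^{t+1}$ at checks within distance 2 of $Z$ has norm at most $\rho_t$. The remaining part equals $B_ty^t+\delta_tz_t$, where

$$(B_t)_{ed}=\frac{w_e}{w_d}\int_0^1\partial_d\Phi_e,\qquad (z_t)_e=w_e\int_0^1\partial_\eta\Phi_e .$$

The integrals run along the segment from $(x^t,\eta_t)$ to $(\tilde x^t,\tilde\eta_t)$. Rows within distance 2 of $Z$, and columns at $Z$, are set to zero. Inequalities (5)–(7) follow once we show

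$$\|B_t\|\le C,\qquad B_t\mathbf1\approx\lambda_t\mathbf1,\qquad z_t\approx\chi_t\mathbf1,\qquad\|QB_{t+1}B_t\|=o(1).\tag{8}$$

*Domination.* Define the doubly stochastic matrix

$$(Pu)_e=\frac1{r(l-1)}\sum_{f\text{ at }a(e)}\sum_{d\sim f}u_d.$$

Its outputs are check functions. The bound of Lemma 1 holds along the whole segment. On smooth rows the derivatives of the check rule are therefore $O(1/r)$. On rough rows they are at most 1, while $w_e/w_d\le r^{-2}$. Hence $|B_t|\le CP$ entrywise, and $\|B_t\|\le C$.

*Bounded vectors.* Let $\|u\|_\infty\le M$. The rows that lie in $\mathcal R$ or have a predecessor in $\mathcal R$ form a fraction $o(1)$. On the other rows all weights involved equal 1. Use (4), Lemma 3 and the formula for the derivative of the check rule. They show that $B_tu$ is within $M\,o(1)$, in norm, of the average along the segment of

$$e\mapsto\frac\psi r\sum_{f\text{ at }a(e)}\sum_{d\sim f}s_du_d\prod_{d'\sim f}e^{-s_{d'}\xi},\qquad\psi=2ce^{-\eta}\sinh F_\eta(\xi).$$

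This is a check function bounded by $CM$. If $u$ is itself a check function, (3) shows that it is within $M\,o(1)$ of a constant. Applying these two facts in turn gives

$$\|QB_{t+1}B_tu\|\le M\,o(1).$$

For $u=\mathbf1$ the constant is $-\psi(l-1)g^{l-2}g'=\partial_\xi F$, up to $o(1)$. The same computation for $z_t$ gives $\psi g^{l-1}=\partial_\eta F$. Here the rows in $\mathcal R$ contribute at most $1/r$, because $|z_t|\le rw$.

*Vectors with small support.* Let $S$ be a set of edges of density at most $\epsilon$, with $\epsilon$ small. Define sets of checks

$$U=\{P\mathbf1_S>\epsilon^{1/2}\},\qquad U'=U\cup\{P\mathbf1_U>\epsilon^{1/4}\}.$$

By Markov's inequality their densities are at most $\epsilon^{1/2}$ and $2\epsilon^{1/4}$. The Schur test gives

$$\|\mathbf1_{U^c}P\mathbf1_S\|\le\epsilon^{1/4},\qquad\|\mathbf1_{U'^c}P\mathbf1_U\|\le\epsilon^{1/8}.$$

On check functions, $r(l-1)P$ is the adjacency matrix of a multigraph with one edge for each pair of sockets of a variable. By (G3), every subset of $U'$ spans a subgraph of average degree at most $C(r\epsilon^{1/8}+1)$. Repeatedly removing a vertex of least degree orients the multigraph on $U'$ with out-degrees at most this bound. In-degrees are at most $lr$.

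By the Schur test again, $\mathbf1_{U'}P\mathbf1_{U'}$ has norm at most $C(\epsilon^{1/8}+1/r)^{1/2}$ on check functions. Altogether,

$$\|P^2\mathbf1_S\|\le C(\epsilon^{1/16}+r^{-1/2}).$$

Finally, any unit vector splits into a part bounded by $M$ and a part whose support has density at most $M^{-2}$. Therefore

$$\|QB_{t+1}B_t\|\le M\,o(1)+C(M^{-1/8}+r^{-1/2}).$$

Letting $M$ grow slowly with $r$ proves (8). $\square$

## 5. Stability, escape and locality

**Lemma 5 (stability).** If $I\subset(c_l,\infty)$, there is a constant $\lambda<1$ such that BP satisfies

$$\|w(x^t-x^k)\|\le C\lambda^k+n^{-1/3}\qquad(t\ge k\ge1).$$

*Proof.* We have $\xi_1=\xi_*+o(1)$, and $F_0$ is a contraction near $\xi_*$. By Lemma 3, $\xi_s=\xi_*+o(1)$ for all $s\ge1$.

Compare BP with its own time shift. Then $\delta_s=0$ and $|\lambda_s|=\mu(c)+o(1)$. Fix $\lambda\in(\max_I\mu,1)$, then a small constant $\epsilon$, then a large constant $C'$. Put $E_s=C'(\lambda^s+n^{2\beta-1/2})$. By (6), (7) and induction, $|\bar y^s|\le E_s$ and $\|Qy^s\|\le\epsilon E_s$ for all $s\ge1$. $\square$

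**Lemma 6 (escape).** If $I\subset(0,c_l)$, there are constants $\varepsilon_0,K_1>0$ such that the probability $\pi_n'(c)$ of the event

$$\text{BP has }|\xi_t-\xi_*|\ge\varepsilon_0\text{ for all }t\ge K_1\log n$$

satisfies $\int_I(1-\pi'_n)\,dc\to0$.

*Proof.* Fix $\theta\in(1,\min_I\mu)$ and put $K_1=1/\log\theta$. By (1) and compactness, every sufficiently small $\varepsilon_0$ satisfies

$$\xi\in[b_0,b],\quad|\xi-\xi_*|\ge\varepsilon_0\quad\Longrightarrow\quad|F_0(\xi)-\xi_*|\ge\theta\varepsilon_0 .$$

By Lemma 3, once $|\xi_t-\xi_*|\ge\varepsilon_0$ at some $t\ge1$, this holds forever. The sign of $\xi_t-\xi_*$ then alternates. So it suffices to show that BP escapes once.

*Two nearby decoders cannot both stay.* Take two runs started at zero, with constant parameters $\eta,\tilde\eta$ of modulus at most $n^{-1/2}$. Assume that $\delta=\tilde\eta-\eta$ satisfies $|\delta|\ge n^{-1/2-\beta}$. Suppose that $\xi_t$ and $\tilde\xi_t$ both stay within $2\varepsilon_0$ of $\xi_*$ for $1\le t\le K_1\log n$. Put

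$$\chi=\partial_\eta F_\eta(\xi_*)\big|_{\eta=0},\qquad E_t=\Big|\bar y^t-\frac{\chi\delta}{1+\mu}\Big| .$$

We have $y^0=0$ and $y^1=(\chi+o(1))\delta\,w$. Thus $E_1\ge|\delta|/C$ and $\|Qy^1\|=o(1)E_1$.

We prove by induction that $E_{t+1}\ge\theta E_t$ and $\|Qy^{t+1}\|\le\varepsilon_0E_{t+1}$. First we check that $\rho_{t-1}+\rho_t=o(1)E_t$. Put $t_1=\log n/(5\log(2lr))$.

- For $t\le t_1$, the trivial bound $\|\tilde x^t-x^t\|_\infty\le(2lr)^t|\delta|$ gives $\rho_{t-1},\rho_t\le n^{-1/4}|\delta|$.
- For $t>t_1$, induction gives $E_t\ge\theta^{t_1}|\delta|/C\ge n^{3\beta-1/2}$, because $\beta\log r=o(1)$. On the other hand, $\rho_s\le n^{2\beta-1/2}$ for every $s$.

Now $\lambda_t=-\mu+O(\varepsilon_0)$ and $\chi_t=\chi+O(\varepsilon_0)$. So (6) gives

$$E_{t+1}\ge(\mu-C\varepsilon_0-o(1))E_t\ge\theta E_t,$$

provided $\varepsilon_0$ was chosen small enough. Inequality (7) gives $\|Qy^{t+1}\|=o(1)E_t$. This completes the induction.

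At $t=\lfloor K_1\log n\rfloor$ we get $E_t\ge n^{1/2-\beta}/C$. But $\|y^t\|\le C$ by Lemma 3, a contradiction.

*Averaging over $c$.* Say that the decoder for parameter $c$ *lingers* if $|\xi_t-\xi_*(c)|<\varepsilon_0$ for $1\le t\le K_1\log n$. Let $\ell_n(c)$ be the probability of this on the channel with the same parameter, and put $\ell_n=0$ outside $I$.

Fix $J$ and let $\nu_n=n^{-1/2-\beta/2}$. On an instance satisfying Lemma 2 for $c$, at most one of the decoders for the parameters $c+j\nu_n$, $0\le j<J$, lingers. The corresponding noise laws differ by a vanishing amount in total variation, since $\nu_n\sqrt n\to0$. Hence, for each $c$,

$$\limsup_n\sum_{j<J}\ell_n(c+j\nu_n)\le1.$$

Integrating gives $\limsup_n\int_I\ell_n\le|I|/J$. Let $J\to\infty$. $\square$

The oscillating decoder may depend on the whole graph. The next lemma shows that, to any accuracy, it is a local algorithm with finitely many global parameters.

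**Lemma 7 (locality).** Let $x$ be BP and let $t\ge k\ge1$. There is a run $\tilde x$, started at time $t-k$, such that

$$\|w(\tilde x^s-x^s)\|+|\tilde\eta_s|\le o(1)\,2^{-(s-t+k)}+n^{-1/3}\qquad(s\ge t-k).$$

*Proof.* Start at $\xi_{t-k}\mathbf1$, so that $\|y^{t-k}\|=o(1)$. Put $\rho=n^{2\beta-1/2}$.

Suppose $\|y^s\|$ is below a small constant. By (6), the continuous function $\tilde\eta_s\mapsto\bar y^{s+1}$ has opposite signs at $\pm1$. Choose $\tilde\eta_s$ to be a zero. Then (6) and (5) give

$$|\tilde\eta_s|+\|y^{s+1}\|\le C(\|y^s\|+\rho).$$

Make the same choice at the next step. Then $y^{s+2}=Qy^{s+2}$, so (7) gives $\|y^{s+2}\|\le o(1)\|y^s\|+C\rho$. Thus the construction can be continued forever, and the stated bound follows. $\square$

## 6. Bit errors and the proof of Theorem 1

A run of $k$ steps is specified by $\omega=(\xi_0,\eta_0,\dots,\eta_{k-1})$. In the original coordinates it is BP with channel values $(h+\eta_s)\sigma_v$. Each initial check message is $\xi_0$ times the product of the other received signs at that check.

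On the tree, let $\hat m_s^\omega$ be its check message at step $s$, and put $\xi_s^\omega=\mathbb E\min(|\hat m_s^\omega|,b)$. Let $L^\omega$ be $h\sigma$ plus $l$ independent copies of $\hat m_k^\omega$. Let $P^\omega$ be the error probability of the sign of $L^\omega$.

For fixed $k$, the convergence (S1) is uniform in $\omega$. Letting $n\to\infty$ in Lemmas 1–3 gives the following, uniformly in $k$, $\omega$ and $s\ge1$.

**(T)** We have $\xi_s^\omega\in[b_0,b]$, $\mathbb E|\hat m_s^\omega|^2\le C$ and $\mathbb P(|\hat m_s^\omega|>b)\le r^{-4}$. Moreover, $\hat m_s^\omega=\xi_s^\omega+o(1)$ with probability $1-q+o(1)$, and $\hat m_s^\omega=-\xi_s^\omega+o(1)$ with probability $q+o(1)$.

For DE itself, which is the case $\omega=0$, symmetry now forces $\xi_s^0=\xi_*+o(1)$ for all $s\ge1$. This holds on both sides of $c_l$. Also, (T) gives $P^{\rm DE}\ge p/2$, since a flipped bit is decided wrongly when all its check messages are at most $b$.

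**Lemma 8 (no near-ties).** $\displaystyle\lim_{\epsilon\to0}\ \limsup_{k\to\infty}\ \sup_\omega\mathbb P(|L^\omega|\le\epsilon)=0$.

*Proof.* Suppose not. Count time backwards from the last step and use tightness to take subsequential limits. This yields laws $X_s$, $s\le0$, which satisfy (T) and the DE recursion with some parameters $\eta_s$. The limiting decision variable has an atom at zero. It therefore suffices to show that the $X_s$ have no atoms.

Let $\alpha$ be the supremum of the masses of all atoms of all $X_s$. Put $Y=(h+\eta_s)\sigma+X_{s,1}+\dots+X_{s,l-1}$, with independent summands. The atoms of $Y$ have mass at most $\alpha$.

The event $Y=0$ forces some $|X_{s,i}|>b$. Since $l-1\ge2$, there is another independent copy of $X_s$ in the sum, so $\mathbb P(Y=0)\le lr^{-4}\alpha$. Hence $\mathbb P(X_{s+1}=0)=o(1)\alpha$.

A nonzero atom of $X_{s+1}$ gives a finite atom, of at least the same mass, of $\zeta_1+\dots+\zeta_{r-1}$. Here the $\zeta_i$ are independent copies of $r\phi(|Y|)$. Their finite atoms have mass at most $2\alpha$, and $\mathbb P(\zeta_i>C)\le lr^{-4}$. Splitting according to whether $\zeta_1\le C$ gives, for finite $z$,

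$$\mathbb P\Big(\sum_i\zeta_i=z\Big)\le2\alpha\,\mathbb P\Big(\sum_{i\ge2}\zeta_i\in[z-C,z]\Big)+2\alpha lr^{-4}.$$

By (T), the variance of $\min(\zeta_i,C)$ is bounded below. The Berry–Esseen theorem bounds the probability on the right by $O(r^{-1/2})$. So $\alpha\le o(1)\alpha$, and $\alpha=0$. $\square$

**Lemma 9 (strict loss).** Let $I\subset(0,c_l)$. There are $\Delta>0$ and $k_0$, depending on $l,I,r$, with the following property. If $k\ge k_0$, all $|\eta_s|=o(1)$, and $|\xi_{k-1}^\omega-\xi_*|\ge\varepsilon_0/2$, then $P^\omega\ge P^{\rm DE}+2\Delta$.

*Proof.* Run $\omega$ and $k+1$ iterations of BP on the same tree. They use the same channel outputs, and both commute with adding a codeword. Let $L$ be the BP decision variable. By (S2),

$$P^\omega-P_{k+1}^{\rm DE}\ge\mathbb E\big[\tanh(|L|/2)\,\mathbf1\{LL^\omega<0\}\big].\tag{9}$$

We construct an event on which the decisions disagree, with probability bounded below independently of $k$ and $\omega$. Write $\xi=\xi_{k-1}^\omega$. Consider the messages entering the checks adjacent to the root.

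Call such a message *ordinary* if it equals $h+(l-1)\xi+o(1)$ for $\omega$ and $h+(l-1)\xi_*+o(1)$ for BP. By (T), a check message is near its positive typical value for both decoders with probability at least $1-2q-o(1)>0$. So a message is ordinary with probability at least $1/C$.

Call a message *strong* if it is at least $3h$ for both decoders. Suppose that the top $j$ generations of its subtree are noise-free, and that all check messages entering them are positive for both decoders. For fixed $j$ and $k\ge j+2$, this has probability bounded below.

Fix $c'\in(\max I,c_l)$. On this event, an upper bound $u\le1$ on $e^{-\hat m}$ improves from one generation to the next to

$$\tanh\big((r-1)\operatorname{artanh}(e^{-h-\eta_s}u^{l-1})\big)\le\tanh(c'u^{l-1}).$$

The right side is less than $u$ for $0<u\le1$. This is clear if $c'\le1$ or $u>\tanh c'$. Otherwise, $\mu(c')>1$ gives $l-2\ge e^{4c'}/(8c')$, and so

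$$c'u^{l-2}\le c'\exp\big(-2(l-2)e^{-2c'}\big)\le c'e^{-c'}<1.$$

The bound therefore tends to zero under iteration. For some $j=j(l,I,r)$, the message is strong on this event.

Choose an integer $J\asymp r^{1-1/l}$ with

$$\log J=(1-1/l)h+\tfrac12(l-1)(\xi+\xi_*)+o(1).$$

Consider the event that the root is flipped and each of its checks has $J$ ordinary inputs and $r-1-J$ strong inputs. Subtrees are independent, so its probability is bounded below.

On this event, each check sends $h+(l-1)\xi-\log J+o(1)$ under $\omega$. Under BP it sends the same expression with $\xi_*$ in place of $\xi$. Thus

$$L^\omega=\tfrac12l(l-1)(\xi-\xi_*)+o(1),\qquad L=-\tfrac12l(l-1)(\xi-\xi_*)+o(1).$$

The signs differ and $|L|\ge\varepsilon_0$. Now apply (9) and $P_{k+1}^{\rm DE}\ge P^{\rm DE}$. $\square$

**Proof of Theorem 1.** Suppose a $k$-step run with parameters $\omega$ ends in a state $\tilde x$ with $\|w(\tilde x-x^t)\|\le\gamma$. By Chebyshev's inequality, its decision variables differ from $L_v^t$ by more than $\epsilon'$ on a fraction at most

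$$l^2\gamma^2/\epsilon'^2+r|Z|/n$$

of the bits. Combine this with Lemma 8 and (S1). For every $\epsilon>0$ and every sufficiently large fixed $k$, the runs supplied by Lemma 5 or Lemma 7 satisfy, w.h.p.,

$$|\mathrm{BER}_n(t)-P^\omega|\le\epsilon\qquad\text{for all }t\ge k.\tag{10}$$

The parameters $\omega$ may depend on $t$ and on the instance, because (S1) is uniform in $\omega$.

For (a), Lemma 5 gives $\omega=0$, so $P^\omega=P_k^{\rm DE}$. For large $k$ this is within $\epsilon$ of every $P_t^{\rm DE}$ with $t\ge k$. The times $t<k$ are covered by (S1).

For (b), work on the event of Lemma 6 and take $t\ge K_1\log n+1$. By (S1), the run from Lemma 7 satisfies the hypotheses of Lemma 9. Then (10) with $\epsilon=\Delta$ gives $\mathrm{BER}_n(t)\ge P^{\rm DE}+\Delta$.

Lemma 6 and dominated convergence give $\int_I(1-\pi_n)\to0$. Along a subsequence, $\pi_n(c)\to1$ for almost every $c$, which gives the last assertion. $\square$

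## 7. Proof of Theorem 2

In this section $o(1)$ refers to $l\to\infty$, uniformly in $t$, $r$ and $p$. On the tree, put $X_t=\tanh(m^t/2)$ and $\hat X_t=\tanh(\hat m^t/2)$.

Let $\Pi_t$ be the posterior probability that the root bit was flipped, given the observations that determine $m^t$. Put $\epsilon_t=\mathbb E[\Pi_t\mid\text{flip}]$. Then $\mathbb E\Pi_t=p$, $\mathbb E\Pi_t^2=p\epsilon_t$, and $1-X_t^2=4\Pi_t(1-\Pi_t)$. Hence

$$\mathbb E(1-X_t^2)=4p(1-\epsilon_t),\qquad\mathbb E(1-X_t^2)^2\le16p\epsilon_t.\tag{11}$$

**Step 1: $p^*<p_1$.** Take $p=(\log l-1)/(4r)$. We show by induction that $\epsilon_t\le l^{-1/2}$, starting from $\epsilon_0=p$. Under this hypothesis, (11) gives

$$\mathbb E\hat X_{t+1}^2\le3/l,\qquad\mathbb E\hat X_{t+1}^4\le8/l^2.$$

By symmetry, for $u\le1/2$,

$$\mathbb E\big[e^{\hat m}\,\big|\,|\hat X|=u\big]=\frac{1+3u^2}{1-u^2}\le1+6u^2.$$

Given a flip, $\Pi_{t+1}\le\exp(-h+\sum\hat m)$. Separating the event that some incoming $|\hat X|$ exceeds $1/2$, we get

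$$\epsilon_{t+1}\le16l\,\mathbb E\hat X_{t+1}^4+2p\exp(6l\,\mathbb E\hat X_{t+1}^2)\le l^{-1/2}.$$

So DE does not decode at this $p$, and $p^*<p_1$.

**Step 2: moments for $p\in[p^*,p_1]$.** By (S3), $\mathfrak B(m^{t+1})\le(r\mathfrak B(m^t))^{l-1}$. So DE decodes if and only if $\mathfrak B(m^t)<1/(2r)$ for some $t$. This condition is open in $p$, so it fails for all $p\ge p^*$, including $p^*$.

By (S3) and Jensen's inequality, $\mathfrak B(m^{t+1})\le(1-\mathbb E\hat X_{t+1}^2)^{(l-1)/2}$. Therefore

$$(1-4p(1-\epsilon_t))^{r-1}=\mathbb E\hat X_{t+1}^2\le\frac{2\log(2r)}{l-1}.$$

Since $4pr\le\log l$, it follows that

$$4pr=(1-o(1))\log l,\qquad\epsilon_t=o(1).$$

Put $\gamma_j=(\mathbb EX_t^{2j})^{r-2}$, which is nonincreasing in $j$. By (11),

$$\gamma_1\ge(1-o(1))/l,\qquad\gamma_j\le l^{-j+o(1)}\quad(j=1,2,3).\tag{12}$$

**Step 3: an exact linear recursion.** Keep the decoder's value of $h$ fixed, and let the true crossover probability be $p'$. Define

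$$M_j^t=\frac{d}{dp'}\,\mathbb E\big[(1-X_t)X_t^{2j-1}\big]\Big|_{p'=p},\qquad j\ge1.$$

At $p'=p$, symmetry gives $\mathbb EX_t^{2j-1}=\mathbb EX_t^{2j}$. Moments multiply at a check, so the corresponding derivative for $\hat X_{t+1}$ is $(r-1)\gamma_jM_j^t$.

At a variable, soft messages combine by $z\oplus a=(z+a)/(1+az)$. Let $A=\tanh(m/2)$ for a symmetric $m$. Let $\mathbb E_0$ denote expectation with the sign of $A$ replaced by a fair coin. The law of $A$ has density $1+a$ with respect to this modified law. Hence

$$\mathbb E[(1-z\oplus A)\,\varphi(z\oplus A)]=(1-z)V_A\varphi(z),\qquad V_A\varphi(z)=\mathbb E_0\Big[\frac{1-A^2}{1+Az}\,\varphi(z\oplus A)\Big].$$

The operator $V_A$ preserves odd functions. The map

$$\varphi\mapsto\frac{\sqrt{1-a^2}}{1+az}\,\varphi(z\oplus a)$$

is unitary on the Hardy space $H^2$, by a change of variables on the unit circle. Thus $\|V_A\|\le\mathbb E\sqrt{1-A^2}=\mathfrak B(m)$. Related decompositions of transfer operators appear in [13].

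Let $V_{ij}$ be the coefficient of $z^{2j-1}$ in $V_Az^{2i-1}$, where $A$ combines the channel value with $l-2$ check messages of iteration $t+1$. Define $V'$ in the same way, using $l-1$ check messages and no channel value. Differentiating one input law at a time gives

$$M_i^{t+1}=(l-1)(r-1)\sum_jV_{ij}\gamma_jM_j^t+(V'M^0)_i .\tag{13}$$

All laws have finite support in $(-1,1)$, so the series converge.

**Step 4: growth.** Here $\|\cdot\|$ is the $\ell^2$ norm. We have $\|V\|\le2\sqrt p$ and $\|V'\|\le1$.

The message $A$ uses fewer observations than $X_{t+1}$. So it satisfies (11) with some $\epsilon\le\epsilon_{t+1}$. Expanding $(z+a)/(1+az)^2$ now gives

$$V_{11}=2\mathbb E(1-A^2)^2-\mathbb E(1-A^2)=-(4+o(1))p,$$

$$|V_{12}|=\big|\mathbb E[(1-A^2)(3A^2-4A^4)]\big|\le4p .$$

Also $M_j^0=-2(1-2p)^{2j-1}$, so $\|M^0\|\le p^{-1/2}$. The number $(V'M^0)_1$ is a difference of two expectations of $x-x^2$ with $x\in[-1,1]$, so its modulus is at most $9/4$.

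Insert these bounds and (12) into (13), treating $j=1$, $j=2$ and $j\ge3$ separately. This gives

$$|M_1^{t+1}|\ge(1-o(1))(\log l)\,|M_1^t|-l^{-1+o(1)}\|M^t\|-\tfrac94,$$

$$\|M^{t+1}\|\le l^{1/2+o(1)}(|M_1^t|+1)+l^{-1/2+o(1)}\|M^t\|.$$

The conditions $|M_1^t|\ge1$ and $\|M^t\|\le l^{2/3}|M_1^t|$ hold at $t=0$, and these two inequalities preserve them. It follows that

$$|M_1^t|\ge2(1-2p)\big(\tfrac12\log l\big)^t .$$

**Step 5: variance.** For the fixed decoder, $\mathbb E_{p'}T_t$ is a polynomial in $p'$ whose degree is bounded independently of $n$. It converges pointwise to the tree value, so its derivative at $p$ converges to $M_1^t$.

That derivative equals $\operatorname{Cov}(T_t,\#\text{flips})/(p(1-p))$. By the Cauchy–Schwarz inequality,

$$\liminf_{n\to\infty}n\operatorname{Var}(T_t)\ge p(1-p)(M_1^t)^2\ge p\,\big(\tfrac12\log l\big)^{2t}.\qquad\square$$
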